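\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\prf}{\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{Exact preferential attachment and power laws on a high-dimensional energy landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a 13-atom cluster have indicated that, when the range of the
potential is shortened, the network of connected minima grows by preferential
attachment, and that this produces power laws for the degrees and basin areas.
Here we derive these properties for a landscape in which no growth rule is
assumed. It is an egg-box of anharmonic wells with uniformly random centres and
independent Gaussian energies. We prove that, as the dimension $d$ tends to
infinity, the degree $k$ of a typical minimum becomes a Markov process that
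gains edges at a rate proportional to $k+\eta$, with $\eta$ an explicit
constant. The limiting degree distribution has a tail $k^{-\gamma}$, where
$\gamma$ is given in closed form and can take any value above two. Under one
further condition, the hubs also gain edges in proportion to their degree,
which gives the product rule for internal edges. Finally, the basin areas that
fill configuration space follow $A^{-2}$ times a log-normal factor whose
variance is proportional to $d$. The two competing descriptions of measured
basin areas therefore hold together in this model.
\end{abstract}

\maketitle

\section{Introduction}

The potential energy landscape (PEL) of a many-body system can be summarized
by its inherent structure network, in which the nodes are minima and the edges
record the transition states between them.\cite{Wales} For small Lennard-Jones
clusters the degree distribution of this network has a tail $k^{-\gamma}$ with
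$\gamma\approx2.78$.\cite{Doye02,Doye05} For model liquids, the number of
basins of attraction with hyperarea $A$ has been reported to decay as
$A^{-2}$.\cite{Areas} Scale-free networks are commonly explained by
preferential attachment,\cite{BA} but that mechanism needs a network that
grows.

Massen and Doye obtained a growth process by shortening the range of the
potential for a 13-atom cluster.\cite{MD} They fitted the rate at which a new
minimum attaches to an old one (an external edge) to $k^\alpha$, and found
$\alpha\approx1.2$. For edges between two old minima (internal edges) they
fitted $(k_ik_j)^\alpha$ and found $\alpha\approx0.99$. Two further fitted
rates led to an area exponent of about $-1.9$. These are measurements on one
system, supported by a qualitative argument. They leave open whether the
attachment is really linear, and what fixes the exponents.

Other work has not settled these questions. Massen, Doye and Nash studied an
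egg-box of harmonic wells with Gaussian energies in up to six
dimensions.\cite{Eggbox} They found no power laws. They judged higher
dimension and anharmonicity unlikely to help, and attributed the failure to
the homogeneous placement of the wells. A mean-field treatment of spin-glass
networks assumes a relation between degree and energy, and does not give a
power law.\cite{Seyed} The area law is itself disputed. Suryadevara, Casiulis
and Martiniani argue that the basin volumes of soft-sphere packings are
log-normal, and that the reported power laws reflect limited
sampling.\cite{Xu,SCM} Hagh, Liu and Nagel find a Zipf law, equivalent to
$A^{-2}$, over as many as seven decades. They cannot distinguish it from a
log-normal, and suggest that high dimensionality is its cause.\cite{HLN} We
know of no landscape for which the attachment rule and both power laws have
been derived.

Here we give such a derivation for an anharmonic egg-box. The centres $x_i$ and
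energies $E_i$ of the wells form a Poisson process on
$\mathbb R^d\times\mathbb R$, with intensity proportional to
$\exp(-E^2/2\sigma^2d)$. The landscape is
\begin{equation}
\label{eq:V}
V(x)=\min_i\,[E_i+w(p|x-x_i|)],
\end{equation}
where, as in Ref.~\onlinecite{MD}, increasing $p$ shortens the range. The
profile of a well is
\begin{equation}
w(r)=d\,g\!\left(\frac{\phi(r)}{d}\right),\qquad
\phi(r)=\sqrt{r^2+\xi^2}-\xi .
\end{equation}
Thus a well has a harmonic core of size $\xi\ge0$, outside which its walls
become straight and may then flatten. The function $g$ is any twice
continuously differentiable concave function with $g(0)=0$, $g'(0)=1$ and
$sg'(s)$ non-decreasing. Examples are $g(s)=s$ and $g(s)=\ln(1+s)$.

We prove three results in the limit $d\to\infty$. A typical minimum gains edges
by exactly linear preferential attachment, and the degree distribution is
scale-free with an explicit exponent (Theorem~\ref{th:yule}). The basin areas
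follow $A^{-2}$ with an explicit log-normal factor (Theorem~\ref{th:area}).
When one further concavity condition holds, the hubs attract both external and
internal edges in proportion to their degree (Theorem~\ref{th:hub}). Neither
inhomogeneous centres nor correlated energies are needed.

Several ingredients are known. For $g(s)=s$ and $\xi=0$ the basins form a
Johnson--Mehl tessellation,\cite{Moller} and a similar landscape has been
defined on the hypercube.\cite{MZ} High-dimensional limits of Voronoi
tessellations have been studied for other purposes,\cite{GKT,IKM} and the
extreme-value statistics that we use are those of the random energy
model.\cite{Derrida} A linear birth process is a time-changed Poisson process
with a gamma-distributed rate,\cite{Kendall} so fixed differences between nodes
can appear as preferential attachment.\cite{Frailty} Preferential attachment
also emerges in networks grown by optimization.\cite{Berger,Papa} Lastly, it
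is well known that a broad log-normal resembles a power law.\cite{Newman} The
new step is to obtain the required distributions, with their parameters, from
the minima, saddles and descent paths of a landscape.

Section~\ref{sec:cat} describes how the network changes with $p$.
Section~\ref{sec:point} establishes what is seen from a single point of the
landscape. The three theorems are stated and proved in Section~\ref{sec:res}.

\section{Catastrophes}
\label{sec:cat}

Like the harmonic egg-box, Eq.~(\ref{eq:V}) consists of smooth pieces that meet
at sharp ridges. Its minima are the centres that are not covered by a lower
well. The height of any other well at $x_i$ increases with $p$. Each well
therefore becomes a minimum at a definite value of $p$, its birth, and remains
one thereafter. In a finite system, only the deepest well is a minimum at
small $p$.

Along the segment between two centres, one well rises and the other falls, so
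they cross at most once. A crossing is a transition state if no third well is
lower there. It is a maximum along the segment and a minimum along the ridge,
because below its energy the sublevel sets of the two wells are disjoint balls.

A descent path moves at unit speed and, at almost every moment, heads for the
centre of a lowest well. It changes direction if it meets another well. Ties
may be resolved by any translation-invariant rule without affecting our
results. The basin of a minimum is the set of points whose descent ends there.
Two minima share an edge if they are reached by the two descents from a
transition state. As in Ref.~\onlinecite{MD}, multiple edges and
self-connections are discarded.

Two events play the role of fold catastrophes. When a centre emerges from the
wall of another well, a minimum and a transition state appear together, and an
external edge is added. When the crossing between two existing minima emerges
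from beneath a third well, an internal edge is added. The definitions also
allow edges to be lost or rewired, and the proofs must control these
possibilities.

\section{The landscape seen from a point}
\label{sec:point}

We label the stage of growth by a number $v<0$. We choose $p$ so that the mean
number of wells lying below $vd$ at a given point is one. Thus $vd$ is the
typical height of the landscape, and $v<0$ means that most wells are still
buried. We take the unit of length so that this value of $p$ is $1$, and
describe nearby stages by the ``time''
\begin{equation}
\tau=d\ln p .
\end{equation}
All limits are $d\to\infty$ with $g$, $\xi$, $\sigma$ and $v$ fixed. Areas and
densities refer to $\tau=0$.

The results depend on the function
\begin{equation}
G(s)=\frac{2|v|g(s)+g(s)^2}{2\sigma^2}.
\end{equation}
Since $sG'(s)$ increases strictly from $0$ to $\infty$, there is a unique $s_*$
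with $s_*G'(s_*)=1$. We define
\begin{gather}
\beta=\frac{|v|+g(s_*)}{\sigma^2},\quad
\eta=\frac{|v|}{|v|+g(s_*)},\quad \theta=g'(s_*),\nonumber\\
b=\beta\theta=1/s_*,\qquad \Sigma^{-2}=1+s_*^2G''(s_*)>0 .
\end{gather}
From now on every energy $E$ is replaced by $\beta(E-vd)$. Well $i$ then has
bottom $h_i$ and height $F_i(x)=h_i+W(p|x-x_i|)$, where $W=\beta w$ and
$0\le W'\le\beta$. We call $F_i(x)$ the level of the well at $x$. The wells have
intensity $\kappa q(h)\,dx\,dh$, where $\kappa$ depends on $d$ and
\begin{equation}
q(h)=\exp\left(\eta h-h^2/2\beta^2\sigma^2d\right).
\end{equation}

We write $L=(\ln d)^2$, and use $c$ and $C$ for positive constants independent
of $d$. A quantity is \emph{negligible} if it decays faster than every power of
$d$. A distance is \emph{ordinary} if it is within $d^{3/4}$ of $s_*d$. At such
distances $W'=b+O(d^{-1/4})$.

Two standard facts are used repeatedly. By the Mecke formula,\cite{LP} the mean
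of a sum over wells, or over pairs of wells, is found by inserting them into an
independent copy of the Poisson process and integrating against the intensity.
Also, a uniformly random unit vector has a component exceeding $\epsilon$ in
modulus along a given direction with probability at most $2e^{-d\epsilon^2/2}$.

At $\tau=0$ the levels at a given point form a Poisson process. Let $m(\lambda)$
be its density and $M(\lambda)=\int_{-\infty}^\lambda m$, so that $M(0)=1$.

\begin{lemma}
\label{lem:levels}
(a) Uniformly, $m(\lambda)\sim e^\lambda$ for $|\lambda|\le L^2$ and
$M(\lambda)\sim e^\lambda$ for $|\lambda|\le L$. Moreover,
$M(\lambda)\le Ce^{\eta\lambda}$ for $\lambda\le0$, and
$m(\lambda)\ge cq(\lambda)$ for $\lambda\ge0$.

(b) The mean number of wells with level at most $L^2$ whose distance is not
ordinary is $O(e^{-c\sqrt d})$.
\end{lemma}

\prf Put $s=\phi(r)/d$, and let $S_d$ be the area of the unit sphere. Expanding
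the square in $q$, the joint intensity of level and distance is
\begin{align}
m(\lambda,dr)&=\kappa S_dr^{d-1}q(\lambda-W(r))\,dr\nonumber\\
&=Zq(\lambda)\,e^{\lambda g(s)/\beta\sigma^2}\mu(dr).
\label{eq:m}
\end{align}
Here $\mu$ is the probability measure proportional to $r^{d-1}e^{-dG(s)}dr$, and
$Z=\kappa S_d\int r^{d-1}e^{-dG(s)}dr$.

In the variable $y=\ln(r/d)$, the leading exponent of $\mu$ is
$d[y-G(e^y)]$. The bracket is strictly concave, with its maximum at $e^y=s_*$
and second derivative $-\Sigma^{-2}$ there. Replacing $r$ by $\phi(r)$ adds a
term that is bounded by $C(1+G)$ and converges near the maximum. Laplace's
method therefore gives two estimates. First, $X=d\ln(r/s_*d)$ has density
\begin{equation}
\label{eq:gauss}
(1+o(1))\,(2\pi\Sigma^2d)^{-1/2}e^{-X^2/2\Sigma^2d},
\end{equation}
uniformly for $|X|\le C\sqrt d$. Second,
\begin{equation}
\label{eq:tail}
\int_{|r-s_*d|>d^{3/4}/2}(1+r)\,e^{CL^2G(s)}\mu(dr)=O(e^{-c\sqrt d}).
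\end{equation}

At ordinary distances $g(s)/\beta\sigma^2=1-\eta+O(d^{-1/4})$, and everywhere
$0\le g\le CG$. Hence $m(\lambda)\sim Ze^\lambda$ for $|\lambda|\le L^2$. Also
$m\le Zq$ for $\lambda\le0$ and $m\ge Zq$ for $\lambda\ge0$. The condition
$M(0)=1$ now forces $Z\to1$, which gives (a). Part (b) follows from
Eq.~(\ref{eq:tail}).\eop

The wells that matter at a point are thus deep and distant. The next lemma
shows that they act there as inclined planes with almost orthogonal slopes.
Let $\lambda_j$ be the level of well $j$ at the origin when $\tau=0$, and let
$e_j=x_j/|x_j|$.

\begin{lemma}
\label{lem:paths}
Fix $\tau_0$. Outside an event of negligible probability, (a) and (b) hold for
all $|\tau|\le\tau_0$.

(a) The wells with level at most $L^2$ at the origin lie at ordinary distances,
have levels $\lambda_j+\tau+o(1)$, and satisfy $|e_j\cdot e_l|\le d^{-1/4}$ for
$j\ne l$.

(b) Suppose that well $j$ has level at most $L$ at the origin, and is lowest at
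some point of the segment from the origin to $x_j$. Then it is strictly lowest
on the rest of the way to $x_j$.

(c) At $\tau=0$, if $|y-y'|\ge s_*d$, the mean number of wells with level at
most $L$ at both $y$ and $y'$ is $O(e^{-\eta L^2})$.
\end{lemma}

\prf (a) Levels increase with $\tau$, so it suffices to consider the wells with
level at most $L^2$ at $\tau=-\tau_0$. Going to that stage contracts all
distances by $e^{-\tau_0/d}$, which multiplies the intensity by $e^{\tau_0}$.
The claim about distances follows from Eq.~(\ref{eq:tail}). There are on average
$e^{O(L^2)}$ pairs of such wells, and the directions of each pair violate the
bound with probability at most $2e^{-\sqrt d/2}$. A level changes at the rate
$(pr/d)W'(pr)=s_*b+o(1)=1+o(1)$.

(b) Let $R_0=L^{3/2}$. Within distance $R_0$ of the origin, any well that
competes with $j$ has level at most $L+4\beta R_0\le L^2$ at the origin. By (a)
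it changes at a rate $o(1)$ along the segment, whereas $F_j$ falls at the rate
$b+o(1)$. Hence no well overtakes $j$ on this part.

Further along, the concavity of $g$ and the bounds $r-\xi\le\phi(r)\le r$ give
$F_j(re_j)\le L-br/2$. A well that reaches $F_j$ there must, at $\tau=-\tau_0$,
have level at most $L+2\beta-bn/2$ at the point $ne_j$, for some integer
$n\ge R_0-1$. Given well $j$, Lemma~\ref{lem:levels}(a) bounds the probability of
this by $Ce^{\eta(L-bR_0/2)}$. The mean number of candidates $j$ is $O(e^L)$,
and the product is negligible.

(c) Among the wells with level at most $L$ at $y$, discard those with level
below $-L^2$, those whose distance is not ordinary, and those whose direction
has a component exceeding $d^{-1/4}$ in modulus along $y'-y$. Their mean number
is $O(e^{-\eta L^2})$. Each remaining well is at least $(\sqrt2-o(1))s_*d$ from
$y'$, so its level there is at least $cd$.\eop

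\section{Results}
\label{sec:res}

\subsection{Network properties}

A typical minimum is one chosen uniformly from a very large box at $\tau=0$. By
ergodicity and the Mecke formula, it can be placed at the origin with a bottom
$h$ of density proportional to $q(h)e^{-M(h)}$. The other wells are Poisson,
conditioned to have no level below $h$ at the origin. We number the minimum $0$
and the others so that $\lambda_1<\lambda_2<\cdots$.

The function $qe^{-M}$ converges to $\exp(\eta h-e^h)$. Its lower tail is
bounded by $e^{\eta h}$. Its upper tail satisfies
$\int_H^\infty qe^{-M}\le Ce^{-M(H)}$, because $q\le Cm$. The number of minima
per unit volume is therefore
\begin{equation}
\label{eq:nu}
\nu\sim\kappa\,\Gamma(\eta).
\end{equation}
Furthermore, $h$ and the levels below any fixed bound converge in total
variation. In the limit, $e^h$ is gamma distributed with shape $\eta$, and the
numbers $e^{\lambda_j}-e^h$ form a Poisson process of unit rate. We couple these
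variables to their limits so that they coincide with probability tending to
one.

Now put
\begin{equation}
T=e^{\lambda_1},\qquad t=\lambda_1-h .
\end{equation}
The pair $(e^h,T)$ has density proportional to $z^{\eta-1}e^{-T}$ on $0<z<T$.
Substituting $z=Te^{-t}$ shows that $T$ and $t$ are independent. The variable
$T$ is gamma distributed with shape $1+\eta$, and $t$ is exponential with rate
$\eta$.

By Lemma~\ref{lem:paths}(a), all the relevant levels move at unit speed while
$h$ stays fixed. The minimum was therefore born at $\tau=-t+o(1)$. A fraction
$e^{-\eta a}$ of the minima are older than $a$, so the number of nodes grows as
$e^{\eta\tau}$. This is the analogue of the exponential growth seen for the
cluster.\cite{MD}

\subsection{Preferential attachment}

Let $Y(u)$ be a pure birth process, independent of $t$, that starts from
$Y(0)=1$ and jumps from $k$ to $k+1$ at the rate $k+\eta$. Define the clock
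\begin{equation}
u(a)=\theta\sqrt{a^2+2\beta\xi a}.
\end{equation}

\begin{theorem}
\label{th:yule}
As $d\to\infty$, the degree history of a typical minimum converges to
$Y(u(t+\tau))$, $\tau>-t$. More precisely, the two can be coupled so that, for
any $\tau_0,\delta>0$, with probability tending to one they are equal at all
$\tau\in(-t,\tau_0]$ further than $\delta$ from $-t$ and from the jump times of
the limit.

In the limit, a minimum is thus born with one edge and loses none. At age $a$
and degree $k$ it gains edges at the rate
\begin{equation}
\label{eq:Pi}
\Pi=(k+\eta)\,u'(a),
\end{equation}
whatever its earlier history. The limiting degree distribution satisfies
$P(k)\sim Ck^{-\gamma}$ as $k\to\infty$, with
\begin{equation}
\label{eq:gamma}
\gamma=1+\frac\eta\theta=1+\frac{s_*|v|}{\sigma^2}.
\end{equation}
\end{theorem}

\prf Lemma~\ref{lem:paths} applies to the wells other than $0$, since for
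bounded $h$ we condition on an event of probability at least $c$. We first take
$\tau_0$ large enough that $t+1<\tau_0$, except with arbitrarily small
probability.

\emph{Local form.} Fix a radius $R$. In the ball $|x|\le R$, only wells with
level at most $h+4\beta R$ at the origin can be lowest, and their number is
bounded in probability. Uniformly in the ball and in $|\tau|\le\tau_0$,
\begin{align}
F_0(x)&=h+\beta\phi(|x|)+o(1),\nonumber\\
F_j(x)&=\lambda_j+\tau-b\,e_j\cdot x+o(1).
\label{eq:local}
\end{align}
The gradients converge likewise, and $e_j\cdot e_l\to0$ for $j\neq l$.

\emph{No descent arrives from outside the ball.} In the region $1\le|x|\le R$,
the energy falls along any descent path at a rate of at least
$c_1=\frac12\min\{b,\beta\phi'(1)\}$. A path from $|x|=R$ to the origin must
therefore start at a height of at least $h+c_1(R-1)$.

However, the directions $e_1,\dots,e_n$ are almost orthonormal, so one of them
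has $|e_j\cdot x|\le R/\sqrt n+o(1)$. Throughout the ball, the height of the
landscape is thus at most $\lambda_n+\tau_0+bR/\sqrt n+o(1)$. Choose $n$ with
$b/\sqrt n\le c_1/2$, and then choose $R$ large. The two bounds are then
incompatible, except with arbitrarily small probability. Every edge of the
minimum therefore comes from a transition state inside the ball.

\emph{Transition states.} At a transition state the two gradients point in
opposite directions. The gradients of two distant wells are almost orthogonal,
so every transition state in the ball involves well $0$. Well $j$ crosses well
$0$ at $x=r_je_j$, where, up to $o(1)$,
\begin{equation}
h+\beta\phi(r_j)=\lambda_j+\tau-br_j .
\end{equation}
At this point any third well $l$ has level $\lambda_l+\tau+o(1)$.

Let $a=t+\tau>0$ be the age, and define $r(a)$ by $\beta\phi(r(a))=a$. Then
$br(a)=u(a)$, and we may take $R>r(t+\tau_0)$. The crossing with well $1$ lies
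below $\lambda_1+\tau$, so it is always uncovered. For $j\ge2$, the crossing is
uncovered exactly when it lies below $\lambda_1+\tau$, that is, when
$r_j<r(a)$. Substituting $r(a)$ into the crossing equation turns this condition
into
\begin{equation}
\label{eq:rule}
\lambda_j-\lambda_1<u(a).
\end{equation}
At finite $d$, the threshold is in error by $o(1)$.

\emph{Edges.} From an uncovered crossing towards the origin, $F_0$ falls, $F_j$
rises, and the other wells are constant up to $o(1)$. That descent therefore
reaches the origin. In the opposite direction $F_0$ rises, and
Lemma~\ref{lem:paths}(b) shows that the descent runs straight to $x_j$.
Different crossings lead to different minima. The degree is hence $Y(u(a))$,
where $Y(u)$ counts the $j\ge1$ with $\lambda_j-\lambda_1\le u$.

\emph{The birth process.} Given $T$ and $t$, the count $Y(u)-1$ is a unit-rate
Poisson process evaluated at $T(e^u-1)$. In particular, $Y$ is independent of
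$t$. We now use Kendall's representation.\cite{Kendall} Given the whole history
up to $u$, with $Y(u)=k$, the density of $T$ is proportional to
\begin{equation}
T^{\eta}e^{-T}\;T^{k-1}e^{-T(e^u-1)}=T^{k+\eta-1}e^{-Te^u}.
\end{equation}
Its mean is $(k+\eta)e^{-u}$. The jump rate is $e^u$ times this mean, namely
$k+\eta$, which proves Eq.~(\ref{eq:Pi}).

\emph{Degree distribution.} Averaging over $T$ gives the probability that
$Y(u)=k$ as
\begin{equation}
\label{eq:nb}
\frac{\Gamma(k+\eta)}{\Gamma(1+\eta)\Gamma(k)}\,
e^{-(1+\eta)u}(1-e^{-u})^{k-1}.
\end{equation}
This must be averaged over $u=u(t)$, for which
\begin{equation}
\label{eq:clock}
\Pr[u(t)>x]=e^{-\eta\left(\sqrt{x^2/\theta^2+\beta^2\xi^2}-\beta\xi\right)}.
\end{equation}
For $\xi=0$ the clock is exponential with rate $\gamma-1$, and a beta integral
gives
\begin{equation}
\label{eq:waring}
P_0(k)=(\gamma-1)\,
\frac{\Gamma(\gamma+\eta)\,\Gamma(k+\eta)}{\Gamma(1+\eta)\,\Gamma(k+\eta+\gamma)} .
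\end{equation}
For $\xi>0$, the density of the clock is asymptotic to $e^{\eta\beta\xi}$ times
that for $\xi=0$. Bounded values of $u$ contribute an amount exponentially
small in $k$. Hence $P(k)\sim e^{\eta\beta\xi}P_0(k)\sim Ck^{-\gamma}$.\eop

The attachment is linear for every allowed well shape. Once the profile is
chosen, the degree exponent depends only on the ratio $G'(0)/G'(s_*)=\gamma-1$.
It is a combination of exponentials,\cite{Newman} with both rates now
calculated: the number of minima grows at the rate $\eta$, and the degree of an
old minimum at the rate $\theta$.

For $g(s)=\ln(1+s)$ and $|v|\ge1$, the function $G$ is strictly concave and
\begin{equation}
\gamma=1+\frac{(1+s_*)|v|}{|v|+\ln(1+s_*)} .
\end{equation}
As $\sigma$ varies, $s_*$ covers $(0,\infty)$. Every $\gamma>2$ is therefore
attained, including the value observed for clusters.

Equation~(\ref{eq:clock}) also shows the effect of the harmonic core. For
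$x\ll\beta\xi\theta$ it is approximately Gaussian. Since $\ln k\approx u$ at
large degree, a large core gives a log-normal regime and postpones the power
law until $\ln k$ exceeds about $\beta\xi\theta$. This suggests why purely
harmonic wells showed no scale-free tail.\cite{Eggbox}

\subsection{Basin areas}

The basin of a typical minimum lies in a ball of bounded radius. Almost all of
configuration space belongs instead to rare, deep minima. Let $A_*$ be the
volume of a ball of radius $s_*d$.

\begin{theorem}
\label{th:area}
Fix $z>1$ and $C$. Uniformly for $|\ln(A/A_*)|\le C\sqrt d$, the number of
basins per unit volume with area between $A$ and $zA$ is
$(1+o(1))\int_A^{zA}n(A')\,dA'$, where
\begin{equation}
\label{eq:nA}
n(A)=\frac{A^{-2}}{\sqrt{2\pi\Sigma^2d}}\,
\exp\left[-\frac{\ln^2(A/A_*)}{2\Sigma^2d}\right].
\end{equation}
\end{theorem}

\prf Define the radius $R_j$ of a well with $h_j<0$ by $W(R_j)=-h_j$, and let
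$\Omega_j$ be the volume of a ball of that radius. Call the well a \emph{hub} if
$|R_j-s_*d|\le2d^{3/4}$. We first show that the area $A_j$ of a hub is close to
$\Omega_j$.

Consider the shell in which a hub has level $\lambda\in[-L,L]$. There
$W'=b+O(d^{-1/4})$ and $bs_*=1$, so
\begin{equation}
\label{eq:shell}
d\ln(r/R_j)=\lambda+o(1),
\end{equation}
and the volume element is $(1+o(1))\Omega_je^\lambda d\lambda$. Let $B_j$ be the
volume of the part of the shell where the hub is lowest. Given the hub, its
mean is
\begin{equation}
\langle B_j\rangle\sim\Omega_j\int_{-L}^Le^{\lambda-M(\lambda)}d\lambda
\sim\Omega_j .
\end{equation}

The covariance of the events that two points of the shell are uncovered is at
most the mean number of wells that cover both. All but a fraction $e^{-cd}$ of
pairs of points are at least $s_*d$ apart, and the shell has volume
$O(e^L\Omega_j)$. By Lemma~\ref{lem:paths}(c), the variance of $B_j/\Omega_j$ is
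$O(e^{2L-\eta L^2})$, which is negligible.

Call a point \emph{regular} if its lowest well has level in $[-L,L]$, lies at an
ordinary distance, and is reached by a straight descent. That well is then a
hub. By Lemmas~\ref{lem:levels} and \ref{lem:paths}, irregular points fill a
negligible fraction of space. Let $B_j'$ be the volume of regular points at
which well $j$ is lowest, so that $B'_j\le\min(A_j,B_j)$.

The differences $A_j-B_j'$ and $B_j-B_j'$ consist of irregular points, so their
sums per unit volume are negligible. Hence, for fixed $\delta>0$, the hubs with
$\max(A_j,B_j)>(1+\delta)B_j'$ contain a negligible fraction of space. The same
is true of those with $|B_j/\Omega_j-1|>\delta$. This follows from Chebyshev's
inequality in the form
\begin{equation}
\big\langle U\,;\,|U-1|>\delta\big\rangle
\le(\delta^{-1}+\delta^{-2})\,\mathrm{Var}\,U,
\end{equation}
applied to $U=B_j/\langle B_j\rangle$, because the $\langle B_j\rangle$ sum to at
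most one per unit volume. We conclude that, for every fixed $\delta$, the basin
containing the origin belongs to the lowest well there and satisfies
\begin{equation}
\label{eq:AO}
|A_j/\Omega_j-1|<\delta ,
\end{equation}
except with negligible probability.

The level $\lambda$ and distance $r$ of this well have the distribution
$e^{-M(\lambda)}m(\lambda,dr)\,d\lambda$. By Eq.~(\ref{eq:m}), this is
$(1+o(1))\,m(\lambda)e^{-M(\lambda)}d\lambda\,\mu(dr)$ on the regular range. By
Eq.~(\ref{eq:shell}), $\ln(\Omega_j/A_*)=X-\lambda+o(1)$. A shift of at most $L$
does not alter the density in Eq.~(\ref{eq:gauss}) to leading order. The
exceptional probability in Eq.~(\ref{eq:AO}) is much smaller than $d^{-1/2}$.
Therefore $\ln(A_j/A_*)$ obeys the same Gaussian law on every interval of fixed
length in the stated range.

A basin contains the origin with probability proportional to its area. Dividing
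by $A$ to remove this bias, and using $d\ln A=dA/A$, gives
Eq.~(\ref{eq:nA}).\eop

For large $C$, the basins covered by the theorem fill an arbitrarily large
fraction of configuration space. They span a number of decades proportional to
$\sqrt d$. Across all of them, the logarithmic slope of Eq.~(\ref{eq:nA}) is
\begin{equation}
-2-\frac{\ln(A/A_*)}{\Sigma^2d}=-2+O(d^{-1/2}).
\end{equation}
The exponent $-2$ thus arises because the basins tile space and their
logarithmic areas are broadly spread. It requires no Apollonian ordering. In
this model a Zipf law\cite{HLN} and a log-normal\cite{SCM} are two descriptions
of one formula.

\subsection{Attachment to hubs}

Theorem~\ref{th:yule} describes one end of a new edge. The other end is a hub.
We now assume that $G$ is strictly concave, as in the example above. Then
$\gamma>2$, and Eq.~(\ref{eq:nb}) gives the finite mean
\begin{equation}
\label{eq:kbar}
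\bar k=\sum_kkP(k)=1+(1+\eta)I,
\end{equation}
where
\begin{equation}
I=\langle e^{u(t)}\rangle-1=b\int_0^\infty e^{br-\eta\beta\phi(r)}dr .
\end{equation}

Fix $\tau_1>0$ and an integer $\ell\ge1$. Let $\Delta_\ell k_j$ count the edges
of minimum $j$ at $\tau=0$ that were created after $-\tau_1$ and are the
$\ell$th oldest edge at their other end. The case $\ell=1$ corresponds to
external edges, and $\ell\ge2$ to internal edges. Let $c_\ell$ be the
probability that the limit process of Theorem~\ref{th:yule} acquires its
$\ell$th edge in $(-\tau_1,0]$.

\begin{theorem}
\label{th:hub}
Let $G$ be strictly concave. The number of edges per minimum tends to $\bar k$.
For the minimum $j$ whose basin contains a random point,
\begin{equation}
\label{eq:hub}
\frac{k_j}{\nu A_j}\to\bar k,\qquad
\frac{\Delta_\ell k_j}{k_j}\to\frac{c_\ell}{\bar k}
\end{equation}
in probability.
\end{theorem}

\prf We first count all transition states, and then show that the edges found
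in Theorem~\ref{th:yule} account for almost all of them.

\emph{Counting transition states.} Describe a crossing by its position, its
direction, its level $\lambda$, and its distances $r'<r$ from the two centres.
With $\rho=r+r'$, the Jacobian of this change of variables is
$\rho^{d-1}[W'(r)+W'(r')]$. The crossing is uncovered with probability
$e^{-M(\lambda)}$. By the Mecke formula, the density $\Theta$ of transition
states satisfies
\begin{multline}
\label{eq:Theta}
\frac{\Theta}{\kappa}=\int d\lambda\,e^{-M(\lambda)}\int m(\lambda,dr)
\int_0^r dr'\left(\frac\rho r\right)^{d-1}\\
\times[W'(r)+W'(r')]\,q(\lambda-W(r')).
\end{multline}

For $\lambda>L$ we use $\rho/r\le2$, and $W'(r)\le CW'(r')$ when $1\le r'\le r$.
Both $\max q$ and $\int q$ are $e^{O(d)}$, so the inner integral is $e^{O(d)}$.
This range therefore contributes at most $e^{O(d)-M(L)}$, which tends to zero
because $M(L)\sim d^{\ln d}$.

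For $\lambda\le L$, let $s$, $s'$ and $s_\rho$ be the values of $\phi/d$ at $r$,
$r'$ and $\rho$. With respect to $d\lambda\,\mu(d\rho)\,dr'$, the integrand is
\begin{equation}
\label{eq:integrand}
Ze^{-M}q(\lambda)^2[W'(r)+W'(r')]\,
e^{\lambda[g(s)+g(s')]/\beta\sigma^2-D},
\end{equation}
where $D=d[G(s)+G(s')-G(s_\rho)]$. We have $s_\rho\le s+s'+\xi/d$ and $s'\le s$.
Concavity then gives
\begin{align}
D&\ge d[G(s')-s'G'(s)]-C\nonumber\\
&\ge\phi(r')\left[G(s)/s-G'(s)\right]-C .
\end{align}
The last bracket is non-negative, and $g(s)+g(s')\le CG(s_\rho)$. By
Eq.~(\ref{eq:tail}), values of $\rho$ that are not ordinary make a negligible
contribution.

For ordinary $\rho$ we have $s_*/3\le s\le2s_*$, so strict concavity makes the
bracket at least $c$. Equation~(\ref{eq:integrand}) is then bounded by
$Ce^{-c\phi(r')}$ times $e^{2\eta\lambda}$ for $\lambda\le0$, or times
$\exp(C\lambda-e^\lambda/2)$ for $0\le\lambda\le L$. At fixed $r'$ we have
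$D\to\eta\beta\phi(r')-br'$. Dominated convergence gives
\begin{align}
\frac\Theta\kappa&\to\Gamma(1+\eta)\int_0^\infty
[b+\beta\phi'(r')]\,e^{br'-\eta\beta\phi(r')}dr'\nonumber\\
&=\Gamma(1+\eta)\left[I+\frac{1+I}{\eta}\right]=\Gamma(\eta)\,\bar k .
\end{align}
By Eq.~(\ref{eq:nu}), there are $\bar k+o(1)$ transition states per minimum.
This agrees with Eq.~(\ref{eq:kbar}), which was obtained by a different route.

\emph{Predicted edges.} Fix a large $H$. Say that a minimum $i$ is
\emph{linked} to well $j$ if $|h_i|\le H$, the level of $j$ at $x_i$ is at most
$H$, and the levels at $x_i$ satisfy Eq.~(\ref{eq:rule}) with
$a=\lambda_1-h_i$.

Let $\pi(h,\lambda)$ be the limiting probability that a well with bottom $h$ is
a minimum and is linked to an added well of level $\lambda$. The mean number of
links per minimum tends to
\begin{equation}
k_H=\frac1{\Gamma(\eta)}\int_{-H}^H\!\int_{-H}^H
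e^{\eta h+\lambda}\pi(h,\lambda)\,dh\,d\lambda ,
\end{equation}
and $k_H\to\bar k$ as $H\to\infty$.

Let $N_j$ be the number of links to a given hub. We insert a well in its shell
and use the volume element below Eq.~(\ref{eq:shell}). This produces the same
double integral, so $\langle N_j\rangle\sim k_H\nu\Omega_j$. The mean diverges,
since $Z\to1$ implies $\kappa\Omega_j=e^{dG(s_*)+o(d)}$.

For the second moment we insert two wells. For all but a vanishing fraction of
pairs they are at least $s_*d$ apart, and then neither affects the link of the
other. Each link depends only on the wells with level at most $H$ at the
inserted centre. By Lemma~\ref{lem:paths}(c), the two links are asymptotically
independent. Hence $N_j/\nu\Omega_j\to k_H$ in probability, uniformly over
hubs.

The $\Omega_j$ sum to at most $1+o(1)$ per unit volume. Together with
Eq.~(\ref{eq:AO}), this shows that $N_j/\nu A_j\to k_H$ also for the hub
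containing a random point. The rank and creation time predicted by
Eq.~(\ref{eq:rule}) depend on the same levels. The same argument therefore
applies to the links that are predicted to count towards $\Delta_\ell k_j$,
with a constant that tends to $c_\ell$ as $H\to\infty$.

\emph{Actual edges.} By the proof of Theorem~\ref{th:yule}, all but $o(1)$ links
per minimum are distinct edges to hubs. They have the predicted rank and, up to
$o(1)$, the predicted creation time. There are at most $\bar k+o(1)$ edges per
minimum, by the count of transition states. This proves the first claim of the
theorem. It also shows that the edges and links that fail to match number at
most $\bar k-k_H+o(1)$ per minimum.

Let $J_j$ be the number of these mismatches at minimum $j$. Each has two ends,
and a basin contains the random point with probability proportional to $A_j$.
For that basin,
\begin{equation}
\left\langle J_j/\nu A_j\right\rangle\le2(\bar k-k_H)+o(1).
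\end{equation}
Markov's inequality, followed by $H\to\infty$, gives Eq.~(\ref{eq:hub}).\eop

By Theorem~\ref{th:area}, the degrees of the hubs are spread over a factor of
order $e^{C\sqrt d}$. Nevertheless, they gain edges of each type with the same
constant of proportionality. Setting $\ell=1$ gives $\Pi\propto k_j$ for
external edges.

For internal edges, take $\ell=k+1$ and first let $\xi=0$. As $\tau_1\to0$,
Eq.~(\ref{eq:Pi}) gives $c_{k+1}/\tau_1\to\theta(k+\eta)P(k)$. The number of
minima with degree $k$ is proportional to $P(k)$. The mean rate per pair at
which a hub is joined to such a minimum is therefore
\begin{equation}
\Pi\propto k_j\,(k+\eta).
\end{equation}
For $\xi>0$, the factor $\theta$ is replaced by the mean of $u'(t)$ over minima
of degree $k$, which tends to $\theta$ for large $k$. Both exponents measured in
Ref.~\onlinecite{MD} thus have the limiting value $\alpha=1$ in this model.

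\section{Conclusion}

We have derived linear preferential attachment, a scale-free degree
distribution and an $A^{-2}$ law for basin areas from a single family of
landscapes. The mechanism is geometric. Near a young minimum, the surrounding
wells act as orthogonal inclined planes whose heights have an exponential
density. As the range is shortened, the minimum deepens relative to these
planes and connects to them one at a time. Although the landscape evolves
deterministically, a high degree reveals that the planes are closely spaced,
and so predicts more edges to come. The resulting rate is exactly linear in the
degree.

These are theorems about an egg-box, and not about Lennard-Jones clusters. The
wells are isotropic, the ridges are sharp, and the harmonic core stays of fixed
size as $d$ grows. The degree law is obtained by taking $d\to\infty$ before
$k\to\infty$, and we have not estimated its accuracy for a system as small as
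13 atoms. The rewiring that is prominent in that cluster disappears in our
limit, so the model does not address the excess of the measured external
exponent over one. What the results establish is that independent Gaussian
energies and homogeneously placed wells are sufficient for all three
properties, provided that the wells are suitably anharmonic and the dimension
is high.

\end{document}
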